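\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\operatorname{\bf E}}
\renewcommand{\Pr}{\operatorname{\bf Pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\title{The sharp threshold for zebraic Hamilton cycles\\ with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of $G_{n,p}$ one of $r$ colors at random, where $r\mid n$. A Hamilton cycle is \emph{$r$-zebraic} if its colors read $1,2,\dots,r,1,2,\dots,r,\dots$. The threshold for such a cycle was known for constant $r$. We determine the sharp threshold for every $r=r(n)\to\infty$. It is $2\log n/n$ while $r=o(\log n)$, and an explicit branching process formula takes over when $r$ is of order $\log n$. At $r\approx0.83\log n$ local obstructions cease to determine the threshold. From there on it equals the first moment bound $er/n$, at which each color class has average degree only $e$.
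\end{abstract}

\section{Introduction}
Let $G^{(r)}_{n,p}$ be the random graph $G_{n,p}$ in which each edge independently receives a uniformly random color from $\Z_r$. We assume throughout that $r\mid n$. A Hamilton cycle $v_1v_2\cdots v_n$ is \emph{$r$-zebraic} if $v_iv_{i+1}$ has color $i\bmod r$ for every $i$.

Espig, Frieze and Krivelevich \cite{EFK} introduced these cycles. They found the hitting time for $r=2$, and showed that for every constant $r$ the sharp threshold is $\frac{r}{\lceil r/2\rceil}\frac{\log n}{n}$. Anastos and Frieze \cite{AF} then found the hitting time for every repeating pattern of constant length. In these results the last obstruction to disappear is a vertex that does not see two consecutive colors of the pattern.

Much less is known about long patterns; see the concluding remarks of Chakraborti, Frieze and Hasabnis \cite{CFH}. Frieze and Pegden \cite{FP} treated an arbitrary sequence over a constant number of colors. Their coupling argument applies to any $r$ and gives the upper bound $(1+o(1))r\log n/n$, the density at which a single color class becomes Hamiltonian. Christoph, Martinsson and Milojevi\'c \cite{CMM} showed that independent color classes of this order of density contain all patterns at once. We know of no better general bound for growing $r$. The proofs in \cite{EFK,AF} combine perfect matchings between $r$ vertex classes of size $n/r$. A vertex then has about $np/r^2$ useful edges on each side, and at the true threshold this tends to zero once $r\gg\sqrt{\log n}$.

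We determine the sharp threshold for all unbounded $r$. For $\lambda>1$ let $\theta=\theta(\lambda)\in(0,1)$ solve $\theta=1-e^{-\lambda\theta}$, and put
\begin{equation}\label{T}
q_1=e^{-\lambda\theta},\qquad q_2=e^{-\lambda\theta(2-\theta)},\qquad
T=\begin{pmatrix}q_1&1-q_1\\ q_2&q_1-q_2\end{pmatrix}.
\end{equation}
Let $e^{-I(\lambda)}$ be the larger eigenvalue of $T$, so that
\[
I(\lambda)=-\log\Bigl(q_1-\tfrac12q_2+\sqrt{q_2-q_1q_2+\tfrac14q_2^2}\,\Bigr).
\]
The function $I$ increases from $0$ to $\infty$ (see Section \ref{notation}). Define $\lambda_r$ and $p_r$ by
\[
r\,I(\lambda_r)=\log n,\qquad p_r=\frac rn\max\{e,\lambda_r\}.
\]

\begin{theorem}\label{main}
Fix $\eps>0$ and let $r=r(n)\to\infty$. Then
\[
\lim_{n\to\infty}\Pr\bigl(G^{(r)}_{n,p}\text{ has an $r$-zebraic Hamilton cycle}\bigr)=
\begin{cases}0&p\le(1-\eps)p_r,\\ 1&p\ge(1+\eps)p_r.\end{cases}
\]
\end{theorem}

Together with \cite{EFK}, this gives the sharp threshold for every number of colors. With $c^*=1/I(e)\approx0.83$, there are three ranges:
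\[
np_r\sim\begin{cases}
2\log n&1\ll r\ll\log n,\\
c\,I^{-1}(1/c)\log n&r\sim c\log n,\quad 0<c\le c^*,\\
er&r\ge c^*\log n.
\end{cases}
\]
In the first two ranges the obstruction is a vertex that is not the middle of any long zebraic path. In the second range one must look beyond the edges at that vertex, since the condition that governs constant $r$ corresponds to putting $\theta=1$ in \eqref{T}. In the third range the cycle appears as soon as the expected number of cycles is large, as happens for tight Hamilton cycles \cite{DF} and many spanning regular graphs \cite{Z}.

The same threshold holds for independent color classes, and there $r$ can be as large as $n$.

\begin{theorem}\label{indep}
Fix $\eps>0$ and let $r\to\infty$. Let $G_i$, $i\in\Z_r$, be independent copies of $G_{n,\Lambda/n}$. The probability that some Hamilton cycle has its $i$th edge in $G_{i\bmod r}$ for every $i$ tends to $0$ if $\Lambda\le(1-\eps)\max\{e,\lambda_r\}$, and to $1$ if $\Lambda\ge(1+\eps)\max\{e,\lambda_r\}$.
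\end{theorem}

Our proofs are not algorithmic and do not give a hitting time. The main step is a theorem on packing short paths, proved in Section \ref{packing}. Theorems \ref{main} and \ref{indep} are deduced in Section \ref{final}.

\section{Notation}\label{notation}
Logarithms are natural, and w.h.p.\ means with probability $1-o(1)$. We omit rounding where it has no effect.

\paragraph{The matrix $T$.} Give a vertex $\mathrm{Poisson}(\lambda)$ edges of each color. Declare each edge \emph{forward} with probability $\theta$, and independently \emph{backward} with probability $\theta$. These events model the existence of a long continuation in increasing, respectively decreasing, colors. Let $F_i$ and $B_i$ be the indicators that color $i$ has a forward and a backward edge. Then
\[
T_{xy}=\Pr(xF_i=0,\ B_i=y)\qquad(x,y\in\{0,1\}).
\]
So the probability that $B_iF_{i+1}=0$ for $j$ consecutive values of $i$ is $\Theta(e^{-jI(\lambda)})$. This shows that $I$ is nondecreasing. It is also analytic, with $I(1+)=0$ and $I(\lambda)\sim\lambda/2$ as $\lambda\to\infty$, and so it is strictly increasing.

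\paragraph{Blocks.} In Section \ref{packing} we fix constants $\lambda>e$ and $\eps_0>0$ and take an integer $R$ with
\begin{equation}\label{R}
R\,I(\lambda)\ge(1+\eps_0)\log n,\qquad R\le\log^3n.
\end{equation}
Let $H=(H_a)_{a\in\Z_R}$ consist of independent copies of $G_{n,\lambda/n}$. We call $a$ the color of the edges of $H_a$. We use the following values.
\begin{align*}
&\ell=\lceil\log R\rceil^5,&&h=\lceil\log R\rceil^2,&&t=\Bigl\lfloor\frac{n}{R(\ell+1/2)}\Bigr\rfloor,&&s=\frac{\ell^{0.1}t}{n},\\
&D=R^{1/2},&&m=nR^{-0.4},&&\Delta_0=nR^{-1/4},&&\delta=R^{-1/8}.
\end{align*}
Note that $R=\Omega(\log n)$, $\ell=R^{o(1)}$ and $R^{O(\ell)}=n^{o(1)}$.

A \emph{block of type} $a\in\Z_R$ is a path $(v_1,\dots,v_\ell)$ with $v_jv_{j+1}\in H_{a+j-1}$ for all $j<\ell$. Its \emph{tags} are $(v_1,a,-)$ and $(v_\ell,a,+)$. A \emph{packing} is a set of vertex-disjoint blocks, and its \emph{pool} is the set of vertices that it leaves uncovered. It is \emph{balanced} if it has $(1\pm R^{-1/9})t$ blocks of each type. The pool of a balanced packing has size $(1+o(1))n/(2\ell)$.

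\section{Probabilistic tools}
We use the Chernoff and Azuma--Hoeffding inequalities freely. We also use the following standard fact. Take a branching process with offspring distribution $\mathrm{Bin}(\Theta(n),\lambda/n)$, whose mean $d$ exceeds $1$ by at least a constant, and cut every generation down to at most $K$ individuals. If $K\to\infty$ and $\log K\ll j\le K$, then generation $j$ has $K$ individuals with probability $\theta(d)+o(1)$.

\paragraph{The spread theorem} (Frankston, Kahn, Narayanan and Park \cite{FKNP}). There is a constant $K_0$ with the following property. Let $J$ be a random subset of a finite set $\Omega$, with $|J|\le n$ and $\Pr(F\subseteq J)\le q^{|F|}$ for all $F\subseteq\Omega$. Select the elements of $\Omega$ independently with probability at least $K_0q\log n$. Then w.h.p.\ the selected set contains a set in the support of $J$.

\medskip
The next lemma is McDiarmid's coupling \cite{McD}. It was used together with the spread theorem in \cite{FP}.

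\begin{lemma}\label{couple}
Partition a finite set into groups, and let $\mathcal F$ be a family of sets that meet each group at most once. Let $W,W'$ be random subsets, each independent across groups. Suppose that $\Pr(W\cap Q\ne\emptyset)\ge\Pr(W'\cap Q\ne\emptyset)$ for every subset $Q$ of a group. Then $W$ is at least as likely as $W'$ to contain a member of $\mathcal F$.
\end{lemma}
\begin{proof}
Change from $W'$ to $W$ one group at a time. Given the other groups, either a member is already present, or one is present exactly when a certain subset $Q$ of the current group is hit.
\end{proof}

The following is a form of the planting argument of Mossel, Niles-Weed, Sun and Zadik \cite{MNSZ}.

\begin{lemma}\label{plant}
Let $W$ contain each element of a finite set independently with probability $p$. Let $S,S'$ be independent copies of a random subset of fixed size $N$. If $\E\bigl[p^{-|S\cap S'|}1_{|S\cap S'|>m}\bigr]\le\eta^2$, then with probability at least $1-2\eta$ some set in the support of $S$ has at most $m$ elements outside $W$.
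\end{lemma}
\begin{proof}
Take $S,S'$ independent of $W$, and put $Z(G)=p^{-N}\Pr(S'\subseteq G)$. The law of $W\cup S$ has density $Z$ with respect to the law of $W$. Hence $\Pr(Z(W\cup S)\le\eta)\le\eta$. The contribution to $Z(W\cup S)$ of the sets $S'$ with $|S\cap S'|>m$ has expectation at most $\eta^2$, so it exceeds $\eta$ with probability at most $\eta$. Outside these two events, some $S'\subseteq W\cup S$ in the support has $|S\cap S'|\le m$.
\end{proof}

Let $\cS$ be a nonempty family of $x$-subsets of an $N$-element ground set. Its \emph{deficit} is $\Delta(\cS)=\log\binom Nx-\log|\cS|\ge0$. Let $\pi(Y)$ be the proportion of members of $\cS$ that contain $Y$, and let $\pi_0(Y)\le(x/N)^{|Y|}$ be the proportion of all $x$-sets that do. If $\pi(Y)>0$, the \emph{link} of $\cS$ at $Y$ is $\cS_Y=\{X\setminus Y:Y\subseteq X\in\cS\}$, with $Y$ deleted from the ground set. Then
\begin{equation}\label{link}
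\Delta(\cS_Y)=\Delta(\cS)-\log\frac{\pi(Y)}{\pi_0(Y)}.
\end{equation}

\begin{lemma}\label{entropy}
At most $8\ell^2\frac Nx\bigl(\Delta(\cS)+\log(N+1)\bigr)$ points $y$ have $\pi(y)<e^{-1/\ell}\pi_0(y)$.
\end{lemma}
\begin{proof}
Put $q=x/N$, which is the average of the $\pi(y)$. Write $\mathrm{Ent}$ and $\mathrm{KL}$ for binary entropy and relative entropy. Subadditivity gives
\[
\log|\cS|\le\sum_y\mathrm{Ent}(\pi(y))=N\,\mathrm{Ent}(q)-\sum_y\mathrm{KL}(\pi(y)\,\|\,q).
\]
Also $\log\binom Nx\ge N\,\mathrm{Ent}(q)-\log(N+1)$. Each point in question has $\mathrm{KL}(\pi(y)\|q)\ge(q-\pi(y))^2/(2q)\ge q/(8\ell^2)$.
\end{proof}

\section{A spread packing of blocks}\label{packing}
\begin{theorem}\label{spread}
Assume \eqref{R}. Then w.h.p.\ $H$ admits a probability distribution on balanced packings such that, for every set $\cT$ of tags and every set $Y$ of vertices,
\[
\Pr(\text{the packing has all the tags in $\cT$ and its pool contains $Y$})\le2(3s)^{|\cT|}(4/\ell)^{|Y|}.
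\]
\end{theorem}

\subsection{Outline of proof}
Let $M_1,M_2$ be sets of tags, independent of each other and of $H$, each containing every tag independently with probability $s$. A third random set $M_3$ is defined in Phase 3. All our packings will have their tags in $M_1\cup M_2\cup M_3$, and this will give the factor $(3s)^{|\cT|}$.

Fix a constant $0<\gamma\le1/30$ with $\lambda(1-\gamma)>e$ and $(1-\gamma)(1+\eps_0)>1$. Let $\Gamma=\{1,\dots,\lfloor\gamma R\rfloor\}$, and let $A,A'$ be disjoint sets of $\lfloor n/2\rfloor$ vertices. The edges between $A$ and $A'$ with colors in $\Gamma$ are \emph{reserved}.
\begin{description}
\item[Phase 1.] A second moment argument packs almost all of a prescribed vertex set. This is where $\lambda>e$ is needed in full.
\item[Phase 2.] The reserved edges give all but a few vertices $\Omega(\log n)$ potential blocks, whose other vertices are still hidden. We cover the exceptional vertices separately. This is where $I(\lambda)$ enters.
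\item[Phase 3.] We obtain balanced packings whose pools form a family of deficit at most $\Delta_0$.
\item[Phase 4.] Whenever a set lies in too many pools, we pass to its link and cover it by reserved blocks. This lowers the deficit, so the process stops with a spread family.
\end{description}
Passing to a link to gain spread is familiar from work on sunflowers \cite{ALWZ}, and the use of entropy to find many good extensions goes back to Johansson, Kahn and Vu \cite{JKV}. The point of Phase 4 is that covering the set costs less than its link gains.

\subsection{Phase 1: An almost perfect packing}
\begin{lemma}\label{almost}
Let $U\subseteq[n]$ have size $n'\ge n/3$, let $\cA\subseteq\Z_R$, and put $d=\lambda n'/n$. Suppose that either
\[
\text{(i) } d\ge e+\Omega(1)\text{ and }|\cA|\ell t\le n',\qquad\text{or}\qquad
\text{(ii) } d\ge1.3\text{ and }|\cA|\ell t\le n'/10.
\]
Then w.h.p., uniformly in $U$ and $\cA$, there is a packing inside $U$ with tags in $M_1$ and types in $\cA$, having at most $t$ blocks of each type and at least $|\cA|t-2m$ blocks in total.
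\end{lemma}
\begin{proof}
The \emph{tails} of a block are its first $h+1$ and its last $h+1$ vertices. The inner ends of the tails are its \emph{ports}, and the subpath from port to port is its \emph{middle}. We first construct many possible tails, and then find the middles using Lemma \ref{plant}.

\medskip\noindent{\bf Growing the tails.}
W.h.p., for each $a\in\cA$ and each sign, at least $u=\ell^{0.05}t$ vertices of $U$ have the corresponding tag in $M_1$. Draw $u$ of them at random, one at a time. From each, grow a tree of depth $h$ that follows the colors of type $a$ inward from the relevant end, with at most $D$ nodes in each generation.

A node at vertex $x$ \emph{claims} the pair $(x,c)$, where $c$ is the color of the next edge inward. No pair will be claimed twice; we drop a root whose pair is already claimed. Each color occurs in at most $2(h+1)uD=nR^{-1/2+o(1)}$ claims.

To find the children of a node with claim $(x,c)$, let $c'$ be the next color inward after $c$. Fix exactly $(1-R^{-1/3})n'$ vertices $y\in U$ for which neither $(y,c)$ nor $(y,c')$ has been claimed. None of these pairs $xy$ has been examined in $H_c$. The children are the $H_c$-neighbors of $x$ among these vertices, except that we keep a random subset of them if the generation would otherwise exceed $D$.

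The shape of each tree is a truncated branching process of mean at least $1.29$, independent of the past. So with probability $\Omega(1)$ the tree is \emph{full}, meaning that it has $D$ nodes at depth $h$. Given the shape and the past, each node lies at any specified vertex with probability at most $2/n'$.

Choose a uniformly random node at depth $h$ in each full tree, and consider its path to the root. Go through the trees in order. Accept the path if its vertices are distinct, it avoids all paths accepted so far, and fewer than $t$ paths have been accepted for its type and sign. Accepted paths occupy $O(hn/\ell)$ vertices, so a clash has conditional probability $O(h^2/\ell)=o(1)$. Since $u\gg t$, w.h.p.\ we accept $t$ paths for every type and sign. Hence w.h.p.\ the forest is such that this happens with probability at least $1/2$ over the choice of nodes. Fix such a forest.

Call a pair $xy$ \emph{spoiled in color $c$} if $(x,c)$ or $(y,c)$ is claimed by a node of depth less than $h$. Unspoiled pairs have not been examined. Resample the spoiled pairs. This gives a set $W$ of colored edges on $U$, each present independently with probability $p=d/n'$, and $W$ is independent of the forest.

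\medskip\noindent{\bf A random arrangement.}
Take $t$ slots of $\ell$ positions for each type in $\cA$. Choose the tails as above, conditioned on accepting $t$ for every type and sign. Assign them to the ends of the slots by independent uniform permutations, one for each type and sign. Fill the other positions by a uniformly random injection into the remaining $(1-o(1))n'$ vertices of $U$.

Let $S$ be the set of colored edges that the middles require. The expected number of spoiled edges in $S$ is at most $nR^{-1/2+o(1)}=o(m)$. We further condition on $S$ having at most $m$ spoiled edges. The two conditionings increase probabilities by a factor of at most $4$.

Write $(N)_j$ for the falling factorial, and recall that $(N)_j\ge(N/e)^j$. A vertex can supply a given port through at most one node, since claims are distinct. So the probability that specified vertices occupy $j$ specified positions of the middles, $j'$ of them ports, is at most
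\begin{equation}\label{positions}
4\Bigl(\frac{\kappa}{n'}\Bigr)^{j-j'}\Bigl(\frac{e}{tD}\Bigr)^{j'}=4\Bigl(\frac{\kappa}{n'}\Bigr)^{j}\bigl(R^{1/2+o(1)}\bigr)^{j'}.
\end{equation}
Here $\kappa=e+o(1)$ in case (i). In case (ii) we can take $\kappa=10/9$, since $0.9n'$ vertices always remain unused. In both cases there are constants $z>1$ and $\rho<1$ with $z\kappa/d\le\rho^2$.

\medskip\noindent{\bf The overlap.}
Fix $S$ and let $S'$ be an independent copy. Then
\[
\E(z/p)^{|S\cap S'|}\le\sum_{F\subseteq S}(z/p)^{|F|}\Pr(F\subseteq S').
\]
The components of $F$ are paths. If $F\subseteq S'$, each is a subpath of a middle of $S'$. A color occurs at no more than $\ell t$ places in the slots, so each component has at most $2\ell t$ placements. By \eqref{positions}, apart from the overall factor $4$, a component with $j$ edges contributes a factor of at most
\[
2\ell t\cdot\frac{\kappa}{n'}\cdot\Bigl(\frac{z\kappa}{d}\Bigr)^j\bigl(R^{1/2+o(1)}\bigr)^{j'}\le R^{-1/2+o(1)}\rho^{\,j},
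\]
where $j'$ is the largest number of ports it can occupy. Indeed, $j'=2$ is possible only when $j=\ell-2h-1$, and then $\rho^j\le1/R$. There are at most $n$ subpaths of $S$ of each length, so
\[
\E(z/p)^{|S\cap S'|}\le4\exp\bigl(nR^{-1/2+o(1)}\bigr)=o(z^m).
\]
By Lemma \ref{plant}, w.h.p.\ some arrangement has at most $m$ middle edges outside $W$. It also has at most $m$ spoiled edges. Discard the at most $2m$ slots that contain such edges. The other slots hold the required packing.
\end{proof}

\subsection{Phase 2: Reserved routes and poor vertices}
The \emph{repair types} are the $a\in\{1,1+\ell,1+2\ell,\dots\}$ with $a+\ell-2\le\gamma R$. They use disjoint sets of colors. For each repair type $a$ form a graph with layers $L_1,\dots,L_\ell$, where $L_j$ is a copy of $A$ for odd $j$ and of $A'$ for even $j$. Join $L_j$ to $L_{j+1}$ by the reserved edges of color $a+j-1$. Mark the nodes of $L_1$ and $L_\ell$ whose tags, of signs $-$ and $+$ respectively, lie in $M_2$. A \emph{route} is a path with one node in each layer and both ends marked.

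The distribution of these marked graphs is invariant under independent permutations of the layers. We may therefore generate them on anonymous nodes first, and then \emph{name} the nodes of each layer by an independent uniform bijection with $A$ or $A'$. A route whose names are distinct is a block with tags in $M_2$.

\begin{lemma}\label{routes}
There is a constant $0<c_1\le1/8$ such that w.h.p.\ we can choose the following from the anonymous graphs alone: at least $\gamma R/10$ \emph{active} layers of each parity, a set of $c_1n$ \emph{good} nodes in each active layer, and a route through each good node. Moreover, for every active layer and every set $Q$ of at most $2\ell\delta t$ nodes, only $o(n)$ good nodes of that layer have routes meeting $Q$.
\end{lemma}
\begin{proof}
Put $N=|A|$. Let $L_j^+$ be the set of nodes of $L_j$ that have a forward path to a marked node of $L_\ell$. Given $L_{j+1}^+$, the size of $L_j^+$ is $\mathrm{Bin}\bigl(N,1-(1-\lambda/n)^{|L_{j+1}^+|}\bigr)$. Since $\lambda N/n>1.3$, there is a small constant $\alpha>0$ such that w.h.p., for all repair types,
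\[
|L_\ell^+|\ge sN/2\qquad\text{and}\qquad|L_j^+|\ge\min\{1.1|L_{j+1}^+|,\alpha N\}\quad(j<\ell).
\]
In particular $|L_j^+|\ge\alpha N$ for $j\le2\ell/3$. The symmetric statements hold for the sets $L_j^-$ defined by backward paths. The sets $L_j^+$ and $L_j^-$ are independent, and uniform given their sizes. So w.h.p.\ $|L_j^+\cap L_j^-|\ge\alpha^2N/2$ whenever $\ell/3\le j\le2\ell/3$. Choose the good nodes from these intersections.

Let each node of $L_j^+$, $j<\ell$, choose a random neighbor in $L_{j+1}^+$, and do likewise backward. The route of a good node follows these choices in both directions. Given all the sets $L_j^+$, the forward choices are independent and uniform in $L_{j+1}^+$. So the forward paths from two distinct nodes of a layer meet with probability at most $2\ell/(sN)$, and similarly for backward paths.

Fix a layer with $\ell/3\le j\le2\ell/3$, and let $f(x)$ be the number of its good nodes whose routes contain the node $x$. Counting pairs of forward paths and pairs of backward paths shows that $\sum_xf(x)^2$, restricted to the events above, has expectation $O(\ell^2n/s)$. Call the layer active if this sum is at most $R^{1/16}\ell^2n/s$. By Markov's inequality, w.h.p.\ almost all of the $(1+o(1))\gamma R/6$ eligible layers of each parity are active. Since $t\le sn$, the Cauchy--Schwarz inequality gives, for an active layer,
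\[
\sum_{x\in Q}f(x)\le\bigl(2\ell\delta sn\cdot R^{1/16}\ell^2n/s\bigr)^{1/2}=nR^{-1/32+o(1)}.\qedhere
\]
\end{proof}

In each active layer we now reveal the \emph{set} of names of the good nodes, and nothing more about the bijections. The number of layers in which a vertex of $A\cup A'$ names a good node is binomial with mean $\Omega(R)$. Call a vertex \emph{poor} if this number is less than $c_2R$, where $c_2>0$ is a small constant, and let $V_0$ be the set of poor vertices. As $R=\Omega(\log n)$, the Chernoff and Markov inequalities give $|V_0|\le n^{1-\Omega(1)}$ w.h.p. The set $V_0$ is independent of $M_1$ and of the unreserved edges.

\begin{lemma}\label{poor}
W.h.p.\ $V_0$ is covered by a packing of $|V_0|$ blocks that have tags in $M_1$ and use no color in $\Gamma$.
\end{lemma}
\begin{proof}
Treat the vertices $v\in V_0$ in turn, aiming to put $v$ at position $g=\lceil\ell/2\rceil$ of a block. All searches are restricted to \emph{new} vertices, meaning those outside $V_0$ that no search has yet reached.

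For each color $i$ with $\gamma R+\ell<i<R-\ell$, find the new $H_i$-neighbors of $v$, keeping at most $\log n$. From each such neighbor $w$ run two breadth-first searches, with generations cut down to size $R^3$. The first uses colors $i+1,i+2,\dots$ and runs to the last position of type $i-g+1$. The second uses colors $i-1,i-2,\dots$ and runs to the first position of type $i-g+2$. Call $vw$ forward, respectively backward, if the last generation of the search contains a vertex whose corresponding tag is in $M_1$. Define $F_i,B_i$ as in Section \ref{notation}. If $B_iF_{i+1}=1$, we obtain a suitable block of type $i-g+2$ through $v$.

Only $o(n)$ vertices are ever reached, every pair and tag that we examine is fresh, and $sR^3\to\infty$. So each search succeeds with conditional probability $\theta+o(1)$. Given the past, the law of $(F_i,B_i)$ is therefore within $o(1)$ of its law in Section \ref{notation}. The probability of failure at $v$ is at most $\exp\bigl(-(1-\gamma-o(1))R\,I(\lambda)\bigr)=o(1/n)$.
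\end{proof}

\subsection{Phase 3: A large family of pools}
The blocks lost in Lemma \ref{almost} might all belong to a few types. We replace them by random \emph{spare} blocks.

\begin{lemma}\label{spares}
W.h.p.\ the edges inside $A$ determine a distribution on the blocks of each type in which every vertex is used with probability $O(\ell^2/n)$. Moreover, if we independently sample $t$ spares from each distribution, we can define from this sample a set $M_3$ of tags that w.h.p.\ contains all their tags and satisfies $\Pr(\cT\subseteq M_3\mid H)\le s^{|\cT|}$ for every $\cT$.
\end{lemma}
\begin{proof}
We work inside $A$, with $N=|A|$ and $d=\lambda N/n>1.3$. Fix a type and a side. A \emph{half} is a path that follows the colors of this type from position $\lceil\ell/2\rceil$ to the end on that side. Let $b\sim\ell/2$ be its length, and let $w_j(v)$ be the number of halves that reach $v$ after $j$ steps.

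The number of paths from a vertex along $j\le\ell$ prescribed distinct colors has second moment $O(d^{2j})$. Indeed, pairs that share an initial segment of length $i$ and then separate contribute at most $d^{2j-i}$, and pairs whose union contains a cycle contribute $n^{-1+o(1)}$. Now $w_j(v)$ is at most the product of two independent counts of this kind. So for a constant $C$, w.h.p.\ for all types, sides and $0\le j\le b$,
\begin{equation}\label{moments}
\sum_vw_0(v)=(1+o(1))Nd^b,\qquad\sum_vw_j(v)^2\le CNd^{2b}.
\end{equation}
Concentration follows from Chebyshev's inequality: these sums count connected colored graphs with $O(\ell)$ vertices, so counting overlapping pairs bounds their variances by $n^{1+o(1)}$.

Call a half $(v_0,\dots,v_b)$ \emph{light} if $w_b(v_b)\le8Cd^b$ and $w_j(v_j)\le8C\ell d^b$ for all $j$. By \eqref{moments}, at most $Nd^b/4$ halves are not light. The vertices that start at least $d^b/4$ light halves therefore start at least $(1/2-o(1))Nd^b$ halves. By Cauchy--Schwarz there are at least $N/(5C)$ such vertices.

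The sets of such vertices for the two sides are independent, and uniform given their sizes, so w.h.p.\ they share $\Omega(n)$ vertices. Remove those whose ball of radius $\ell$ in the multigraph $\bigcup_aH_a[A]$ is not a tree; w.h.p.\ there are $n^{o(1)}$ of these. Call the remaining vertices \emph{centers}.

A spare consists of a uniformly random center and, independently on each side, a uniformly random light half from it. It is a block, since the ball around its center is a tree. By lightness it uses a given vertex with probability $O(\ell^2/n)$, and has a given tag with probability $O(1/n)$. Given its center, it has a given tag with probability at most $4d^{-b}$.

For a fixed tag, sum these conditional probabilities over the $t$ spares of its type. The sum has mean $O(t/n)=o(s)$, and $sd^b=R^{\omega(1)}$. By the Chernoff bound, w.h.p.\ the centers are such that the sum is at most $s$ for every tag. In that case let $M_3$ be the set of tags of the spares, and otherwise let $M_3=\emptyset$. Given the centers, the halves are independent and each supplies one tag. The required bound follows.
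\end{proof}

\begin{lemma}\label{family}
W.h.p.\ there is a family $\cS$ of subsets of $[n]$ of a common size, with $\Delta(\cS)\le\Delta_0$, such that each member is the pool of a packing that covers $V_0$, has tags in $M_1\cup M_3$, and has $(1\pm\delta)t$ blocks of each type. The family can be chosen without revealing more about the names in Phase 2.
\end{lemma}
\begin{proof}
Fix a set $X$ of $x=n-R\ell t$ vertices. Apply Lemma \ref{almost}(ii) to $A\setminus X$ and the types whose colors all lie in $\Gamma$. This uses at most $\gamma n$ vertices. Then apply Lemma \ref{almost}(i) to the unused vertices outside $X$ and the types with no color in $\Gamma$. The two applications involve independent edges and tags, and omit at most $2\ell$ types. So w.h.p.\ we obtain a packing that avoids $X$, with at most $t$ blocks of each type and at least $Rt-5m$ blocks in total. We choose it independently of the spares.

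If type $a$ is short of $t$ by $d_a$, insert its first $d_a$ spares. Insert the spares one at a time, and each time delete all current blocks that meet the new one. An insertion deletes at most $\ell$ blocks. Given the past, the expected number that it deletes of any one type is $O(t\ell\cdot\ell^2/n)$. There are at most $5m$ insertions, so by the Azuma--Hoeffding inequality w.h.p.\ no type loses more than $tR^{-1/3}$ blocks. Finally insert the blocks of Lemma \ref{poor} in the same way.

The resulting packing has the stated properties. Its pool $X'$ satisfies
\[
|X\triangle X'|=O\bigl(\ell^2(m+|V_0|)\bigr)\le nR^{-1/3}.
\]
By Markov's inequality, w.h.p.\ this construction succeeds for at least half of all $X$. Each pool $X'$ arises from at most $\exp(nR^{-1/3+o(1)})$ sets $X$. Let $\cS$ consist of the pools of the most common size $x'$. Since $\binom n{x'}\le(3\ell)^{nR^{-1/3}}\binom nx$, we have $\Delta(\cS)\le nR^{-1/3+o(1)}\le\Delta_0$. No reserved edge was used.
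\end{proof}

\subsection{Phase 4: Spreading the pool}
Start with the family $\cS$ of Lemma \ref{family}, on the ground set $[n]$. Below, $\pi$ and $\pi_0$ always refer to the current family. As long as there is a nonempty set $Y$ with
\begin{equation}\label{heavy}
\pi(Y)\ge e^{2|Y|}\pi_0(Y)>0,
\end{equation}
pass to the link at $Y$, and then \emph{repair} the vertices of $Y$ in turn. These vertices lie in a pool, so they are not poor. To repair $v$, carry out trials until one succeeds.

\paragraph{A trial.} To \emph{uncover} a node is to learn its name. Choose an active layer in which $v$ names a good node that has not been uncovered, and whose type has been used in fewer than $\delta t$ trials. Find and uncover that node. If its route contains a node uncovered earlier, the trial fails. Otherwise uncover the other $\ell-1$ nodes of the route one at a time. If the next name $y$ is in the current ground set and $\pi(y)\ge e^{-1/\ell}\pi_0(y)$, pass to the link at $y$. If not, the trial fails, and we return to the family we had before the trial.

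A successful trial produces a \emph{repair block} through $v$ with tags in $M_2$. We abort if no layer is available, or if the total number of trials reaches $3\Delta_0$.

\begin{lemma}\label{repair}
W.h.p.\ the procedure stops without aborting, after at most $\Delta_0$ repairs.
\end{lemma}
\begin{proof}
By \eqref{link}, passing to the link at a set satisfying \eqref{heavy} lowers the deficit by at least $2|Y|$. Each repair raises it by less than $1$. So the deficit never exceeds $\Delta_0$, and since it is nonnegative, the sets $Y$ have total size at most $\Delta_0$. At most $\ell\Delta_0$ vertices leave the ground set. The members of the current family therefore always occupy a proportion $(1+o(1))/(2\ell)$ of it.

Condition on everything revealed before a trial. The node named $v$ is uniform among the good nodes of its layer that have not been uncovered. At most $2\ell\delta t$ nodes of its type have been uncovered. By Lemma \ref{routes}, its route meets them with probability $o(1)$.

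Each subsequent name is uniform on a set of $\Omega(n)$ vertices, namely the unused names of good nodes, or of other nodes, in its layer. By Lemma \ref{entropy}, only $O(\ell^3\Delta_0)$ names cause failure. So the trial fails with conditional probability at most
\[
\eta=o(1)+O(\ell^4\Delta_0/n)=o(1).
\]
Since there are at most $\Delta_0$ successes, w.h.p.\ there are fewer than $3\Delta_0$ trials.

A vertex $v\notin V_0$ starts with at least $c_2R$ layers. It can lose them in three ways.
\begin{description}
\item[(a)] A type reaches its quota of $\delta t$ trials. This removes at most $3\ell\Delta_0/(\delta t)=R^{7/8+o(1)}$ layers in total.
\item[(b)] A trial for $v$ fails. The probability of $c_2R/3$ such failures is at most $\eta^{c_2R/3}=n^{-\omega(1)}$.
\item[(c)] The name $v$ turns up while a route is being uncovered. There are at most $3\ell\Delta_0\le n$ such steps, each giving $v$ with conditional probability $O(1/n)$. So this happens $c_2R/3$ times with probability at most $O(1/R)^{c_2R/3}=n^{-\omega(1)}$.
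\end{description}
By a union bound, w.h.p.\ no vertex runs out of layers.
\end{proof}

When the procedure stops, the repair blocks partition the set $U$ of vertices removed from the ground set. For each member $X$ of the final family, $X\cup U\in\cS$ is the pool of a packing from Lemma \ref{family}. Adding the repair blocks gives a packing with pool $X$. It has $(1\pm2\delta)t$ blocks of each type, so it is balanced. Since no set satisfies \eqref{heavy}, a uniformly random $X$ has
\[
\Pr(Y\subseteq X)\le\Bigl(\frac{e^2+o(1)}{2\ell}\Bigr)^{|Y|}\le(4/\ell)^{|Y|}\qquad\text{for every }Y.
\]

Put $M=M_1\cup M_2\cup M_3$. Call $(H,M)$ \emph{successful} if there is a distribution on balanced packings with tags in $M$ whose pool satisfies this bound. We have shown that $(H,M)$ is successful w.h.p. So w.h.p.\ $H$ is such that success has conditional probability at least $1/2$. The three sets $M_i$ are independent given $H$, and hence $\Pr(\cT\subseteq M\mid H)\le(3s)^{|\cT|}$. Sample $M$ conditioned on success, and then sample a packing from the corresponding distribution. This proves Theorem \ref{spread}.\qed

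\section{Proof of Theorems \ref{main} and \ref{indep}}\label{final}
In Theorem \ref{main} put $\Lambda=np/r$. We may assume that $\eps<1$. By passing to subsequences, we may also assume that $\max\{e,\lambda_r\}$ has a limit $\lambda_\infty\in[e,\infty]$, and that either always $r<\log^3n$ or always $r\ge\log^3n$.

\subsection{$p\le(1-\eps)p_r$}
In both models the expected number of $r$-zebraic Hamilton cycles is at most $n!(\Lambda/n)^n$. This tends to zero if $\lambda_\infty=e$.

If $\lambda_\infty=\infty$, then $\lambda_r\sim2\log n/r$. Take $\lceil r/2\rceil$ colors that meet every consecutive pair in $\Z_r$. Their edges form a random graph of density at most $(1-\eps+o(1))\log n/n$. W.h.p.\ it has an isolated vertex, and such a vertex lies on no $r$-zebraic Hamilton cycle.

Now let $e<\lambda_\infty<\infty$, so that $r=\Theta(\log n)$. Fix $\lambda>1$ with $(1-\eps)\lambda_\infty<\lambda<\lambda_\infty$. Since $p=o(1)$, both models can be coupled to lie inside independent color classes of density $\lambda/n$, and we work with these. For some constant $\alpha>0$ we have $rI(\lambda)\le(1-3\alpha)\log n$. Let $\theta_j$ be the probability that a $\mathrm{Poisson}(\lambda)$ branching process reaches generation $j$, and let $T_j$ be the matrix \eqref{T} with $\theta_j$ in place of $\theta$. Fix $j$ so large that $\operatorname{tr}T_j^r\ge n^{-1+2\alpha}$.

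Examine $n^{1-\alpha}$ vertices in turn, each time choosing a vertex $v$ not yet seen. For each color $i$, find all the neighbors of $v$ in color $i$. From each of them search to depth $j$, once along the colors $i+1,\dots,i+j$ and once along $i-1,\dots,i-j$. Let $F_i$ and $B_i$ indicate that some search of the first, respectively second, kind reaches depth $j$. Abandon $v$ as soon as an edge leads to a vertex seen before, or the step for one color $i$ finds more than $\log n$ vertices.

Only $n^{1-\alpha+o(1)}$ vertices are ever seen. So, given the past, each step agrees with the corresponding branching process up to an error $o(1)$ in total variation. All four values of $(F_i,B_i)$ have positive limiting probabilities. Hence, with conditional probability at least $(1-o(1))^r\operatorname{tr}T_j^r\ge n^{-1+2\alpha-o(1)}$, the vertex $v$ is not abandoned and $B_iF_{i+1}=0$ for all $i\in\Z_r$. W.h.p.\ this happens for some $v$, and that vertex lies on no $r$-zebraic Hamilton cycle.

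\subsection{$p\ge(1+\eps)p_r$}
We lay out the blocks of Theorem \ref{spread} around a cycle, and join them using the spread theorem. First choose the parameters.
\begin{description}
\item[Case 1: $\lambda_\infty=\infty$.] Take a constant $\lambda>e$ with $I(\lambda)\ge(1-\eps/8)\lambda/2$. Put $k=\lfloor(1+\eps/2)\lambda_r/\lambda\rfloor$ and $R=kr$.
\item[Case 2: $\lambda_\infty<\infty$ and $r<\log^3n$.] Put $\lambda=(1+\eps/2)\lambda_\infty$, $k=1$ and $R=r$.
\item[Case 3: $r\ge\log^3n$.] Put $\lambda=(1+\eps/2)e$, $k=1$ and $R=\lceil\log^2n\rceil$.
\end{description}
In each case \eqref{R} holds for some $\eps_0>0$. In Case 1 this follows from $r\lambda_r\sim2\log n$, and in Case 2 from the strict monotonicity of $I$. Also $\Lambda\ge(\lambda+5\beta)k$ for a small constant $\beta>0$. Generate $H$, assume that it satisfies Theorem \ref{spread}, and sample a balanced packing.

\subsubsection{Laying out the blocks}
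A \emph{tiling} divides the positions $\Z_n$ into slots of $\ell$ consecutive positions, with a gap of zero or one positions between consecutive slots. Blocks and slots will be divided into \emph{classes}.

In Cases 1 and 2, give the edges of $H_a$ the color $a\bmod r$. The class of a block is its type modulo $r$, and the class of a slot is its first position modulo $r$. Let $m_i=(1\pm R^{-1/9})kt$ be the number of blocks of class $i$, and put
\[
g_i=\frac nr-\sum_{j=0}^{\ell-1}m_{i-j}=\Bigl(\frac12+o(1)\Bigr)kt.
\]
Form a directed multigraph on $\Z_r$ with $m_i-g_{i+\ell}$ arcs $i\to i+\ell$ of length $\ell$, and $g_{i+\ell}$ arcs $i\to i+\ell+1$ of length $\ell+1$. Both numbers are positive, so the multigraph is connected. The out-degree of $i$ is $m_i$, and its in-degree is $m_{i-\ell}-g_i+g_{i-1}=m_i$. The total length of the arcs is $\sum_i(\ell m_i+g_i)=n$. An Euler tour therefore gives a tiling with $m_i$ slots of class $i$.

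In Case 3, tile a period of $r$ positions with $u=\lfloor r/(\ell+3/4)\rfloor$ slots and $r-u\ell\le u$ gaps of size one, and repeat this $n/r$ times. Assign types in $\Z_R$ to the slots of a period as evenly as possible. Here classes are simply types. The number of slots of each type is
\[
\bigl(1+O(R\ell/r)\bigr)\frac{n}{R(\ell+3/4)}\in\Bigl[\frac t2,\ \Bigl(1-\frac1{5\ell}\Bigr)t\Bigr].
\]
So we have enough blocks of each type, and we move the vertices of the surplus blocks to the pool. If a slot of type $a$ starts at position $i$ of the period, give the edges of $H_{a+j}$ the color $i+j$, for $0\le j\le\ell-2$. An edge may receive many colors in this way, but each color in $\Z_r$ is given to at most one graph $H_a$.

In all cases, assign the blocks to the slots of their class uniformly at random, and assign the pool vertices to the gaps uniformly at random. The edges inside the slots have the correct colors. What is missing between two consecutive slots is a \emph{joint}. A \emph{short} joint is an edge $bb'$ of some color $i$. A \emph{long} joint is a path $bvb'$ with colors $i,i+1$.

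We record a long joint as $(\text{long},i,b,v,b')$. We record a short joint as $(\text{short},i,b,v,b')$, where $v\in[n]$ is an independent uniform dummy label. Let $J$ be the random set of all these records. The tilings have the following properties.
\begin{description}
\item[(P1)] Each class comprises $k$ types and has between $kt/2$ and $2kt$ slots.
\item[(P2)] The kind and color of a joint determine the classes of the two adjacent slots. At most $2kt$ joints have any given kind and color.
\end{description}

\begin{lemma}\label{joints}
There is $q=o\bigl(k/(n^2\log n)\bigr)$ such that $\Pr(F\subseteq J)\le q^{|F|}$ for every set $F$ of records.
\end{lemma}
\begin{proof}
Let $F$ have $f\ge1$ records, $f'$ of them long, and suppose that $\Pr(F\subseteq J)>0$. By (P1) and (P2), the event $F\subseteq J$ requires one of at most $k^{2f}$ sets of $2f$ tags. In Cases 1 and 2 it also requires $f'$ given vertices to be in the pool. By Theorem \ref{spread}, the packing meets these requirements with probability at most $2(3ks)^{2f}(4/\ell)^{f'}$. In Case 3 we omit the last factor.

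Fix such a packing, and with it the tiling. The records of $F$ link its blocks into chains. Consider a chain with $j$ joints and $j+1$ blocks. There are at most $2kt$ locations for its first joint, and this location determines the slots of all its blocks. So the chain contributes a factor of at most
\[
2kt\Bigl(\frac{2e}{kt}\Bigr)^{j+1}\le\Bigl(\frac{8e^2}{kt}\Bigr)^j.
\]
A closed chain must contain all the blocks. Then $2kt\le2^j$, and the same final bound holds. Given the locations, each long joint has the correct middle vertex at a cost of $O(\ell/n)$, and each short joint has the correct dummy label at a cost of $1/n$.

In Cases 1 and 2 we may therefore take
\[
q=O\Bigl(\frac{ks^2}{tn}\Bigr)=O\Bigl(\frac{k}{\ell^{0.8}Rn^2}\Bigr),
\]
which suffices because $R=\Omega(\log n)$. In Case 3 we lose a further factor $\ell$, which is harmless because $R\ge\log^2n$.
\end{proof}

\subsubsection{Supplying the joints}
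We add two further sources of edges, independent of $H$. First, select each short record independently with probability $\rho=\beta^2k/(3n^2)$, and add the colored edge that it describes. Second, for every color $i$, index $j\in[k]$ and ordered pair of distinct vertices $(v,w)$, let $v$ send $w$ a \emph{left arc} and a \emph{right arc}, each independently with probability $\beta/n$. Either arc gives $vw$ the color $i$.

Fix a triple $(v,i,j)$. Suppose that, with index $j$, the vertex $v$ sends both a left arc of color $i$ and a right arc of color $i+1$. Choose one of each at random, with heads $b$ and $b'$, and select the record $(\text{long},i,b,v,b')$. Different triples are independent. Each triple selects at most one record, and selects each possible record with probability at least $\beta^2/(2n^2)$.

A vertex is the middle of at most one long joint in $J$. Apply Lemma \ref{couple}, with the triples as groups and the short records as singleton groups. For a lower bound on the probability of selecting a set in the support of $J$, we may thus let each triple select its records independently with probability $\beta^2/(2n^2)$. Each long record is then selected, for some $j$, independently with probability at least $\rho$.

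By Lemma \ref{joints} we have $\rho\gg q\log n$. The spread theorem now shows that w.h.p.\ all the joints of some layout are selected. Together with its blocks they form an $r$-zebraic Hamilton cycle.

\subsubsection{Returning to the original models}
In the colored graph just constructed, different pairs of vertices are independent. A pair receives a given color with probability at most
\[
\frac{k\lambda}{n}+\frac{4k\beta}{n}+2n\rho\le\frac{\Lambda}{n}.
\]
For a fixed pair, these events are increasing functions of independent variables. By Harris's inequality, the pair receives some color from a set $Q\subseteq\Z_r$ with probability at most
\[
1-(1-\Lambda/n)^{|Q|}\le|Q|\Lambda/n.
\]
The two sides are the corresponding probabilities in the models of Theorems \ref{indep} and \ref{main}. A Hamilton cycle uses each pair at most once. So Lemma \ref{couple}, with one group for each pair, transfers the conclusion to both models. This completes the proof of both theorems.\qed

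\end{document}
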